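\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{model}[theorem]{Model}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}
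\newcommand{\hl}{\hat{\ell}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{List-Decodable Linear Regression via Maximum Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Karmalkar, Klivans and Kothari on list-decodable linear regression. Suppose that an $\alpha$ fraction of $n$ linear equations come from a $k$-certifiably anti-concentrated distribution on $\R^d$ and are satisfied by $\ell^*$, while the others are adversarial. The theorem says that one can efficiently find $O(1/\alpha)$ vectors, one of which is close to $\ell^*$.

Our algorithm relaxes the problem of satisfying as many equations as possible with $2/\alpha$ vectors. The relaxation is a semidefinite program over moments of the regression vector alone, and its analysis consists of one exchange argument and one chain of inequalities. The proof also gives a stronger result. The running time drops from $(kd)^{O(k^2)}$ to $(d+1)^{O(k)}$, less anti-concentration is needed, and no tail or covariance assumption is used.
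\end{abstract}

\section{Introduction}

In this work, we revisit linear regression on data sets in which most of the examples are chosen by an adversary. Such a data set can be explained equally well by several unrelated linear functions, so the learner is allowed to return a short list of candidates. This is the \emph{list-decodable} model of Balcan, Blum and Vempala~\cite{BBV08} and of Charikar, Steinhardt and Valiant~\cite{CSV17}.

The first efficient algorithms for regression in this model are due to Karmalkar, Klivans and Kothari~\cite{KKK19} and, independently, to Raghavendra and Yau~\cite{RY20}. Both attach a Boolean indeterminate $w_i$ to every example and apply the sum-of-squares hierarchy to a system saying that $w$ selects $\alpha n$ equations with a common solution. Among the pseudo-distributions that satisfy the system, they choose one that spreads its weight as evenly as possible. Later work has improved the dependence on the accuracy~\cite{BK21,IK22}, widened the class of distributions~\cite{BKRTV24} and allowed vector-valued labels~\cite{Car22}. These treatments all keep the indeterminates $w_i$.

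\paragraph{List-Decoding via Maximum Coverage}
We optimize over the \emph{list} and never select a subset of the sample. This shortens the proof in three places.
\begin{enumerate}
\item The indeterminates $w_i$ disappear, and with them all sum-of-squares derivations from a constraint system. The anti-concentration certificate is used once, by applying a linear functional to it.
\item The objective is linear. The analysis of a minimum-norm pseudo-distribution in \cite[Lemma~4.3]{KKK19} is replaced by swapping $\ell^*$ into the list.
\item The certificate passes from the distribution to the sample by Markov's and Chebyshev's inequalities. The corresponding step in \cite[Lemma~5.5]{KKK19} uses concentration for polynomials of subexponential random variables.
\end{enumerate}
We use no lemma from the earlier papers. The only outside results in the proof of the main theorem are the polynomial-time solvability of semidefinite programs and Markov's bound on the derivative of a polynomial. The latter serves only to absorb a factor $1/\alpha$ into the sample size.

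\subsection{Our Results}

We begin with the input model. As in the main theorem of \cite{KKK19}, the inlier labels are exact. Remark~\ref{rem:noise} treats bounded noise.

\begin{model}[Regression with a Majority of Outliers]
Let $0<\alpha<1$, let $D$ be a distribution on $\R^d$, and let $\|\ell^*\|\le 1$. A sample from $\Lin_D(\alpha,\ell^*)$ consists of $n$ pairs $(x_i,y_i)$ in arbitrary order. A set $\cI$ of $m=\alpha n$ \emph{inliers} has independent $x_i\sim D$ and $y_i=\ip{x_i,\ell^*}$. The set $\cO$ of the remaining pairs is chosen by an adversary who sees the inliers.
\end{model}

Write $\cS_k$ for the sums of squares of degree at most $k$ in a $d$-dimensional indeterminate $v$, and put
\[
\cQ_k=\bigl\{s_0+s_1\cdot(1-\|v\|^2)\;:\;s_0\in\cS_k,\ s_1\in\cS_{k-2}\bigr\}.
\]
These are the polynomials whose nonnegativity on the unit ball has a degree $k$ sum-of-squares proof. We may and do take $k$ to be even.

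\begin{definition}[Anti-Concentration Certificate]\label{def:cert}
A \emph{$(k,\eps)$-certificate} for $D$ is a univariate polynomial $p$ with $p(0)=1$ such that
\begin{equation}\label{eq:cert}
\eps-\|v\|^2\,\E_{x\sim D}\,p(\ip{x,v})^2\;\in\;\cQ_k .
\end{equation}
\end{definition}

In the language of \cite[Definition~5.1]{KKK19}, a \emph{$k$-certifiably $(C,\delta)$-anti-concentrated} distribution is one that has a $(k,C\delta)$-certificate and meets further conditions that we will not need.\footnote{The informal version, \cite[Definition~1.4]{KKK19}, omits the factor $\|v\|^2$. Read literally at $v=0$, it forces $C\delta\ge1$. The theorem is then trivial, because $\eta>1$.}

\begin{theorem}[List-Decodable Regression]\label{thm:main}
Let $0<\alpha<1$ and $\eta>0$, and suppose that $D$ has a $(k,\eps)$-certificate with
\[
\eps\le \alpha(1+\alpha)\eta^2/20 .
\]
There is a randomized algorithm that takes a sample of size $n\ge n_0=(d+1)^{O(k)}$ from $\Lin_D(\alpha,\ell^*)$, runs in time polynomial in $n$, and outputs a list of $O(1/\alpha)$ vectors. With probability at least $0.99$, some $\ell$ in the list satisfies $\|\ell-\ell^*\|<\eta$. The algorithm does not need to know $D$ or the certificate.
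\end{theorem}

\begin{remark}[Comparison with the Original Statement]
The main theorem of \cite[Theorem~1.5]{KKK19} reaches the same conclusion from $k$-certifiable $(C,\alpha^2\eta^2/10C)$-anti-concentration, using $(kd)^{O(k)}$ samples and time $(kd)^{O(k^2)}$. That hypothesis provides a certificate with $\eps=\alpha^2\eta^2/10\le\alpha(1+\alpha)\eta^2/20$, so Theorem~\ref{thm:main} contains it. In both proofs, the probability is over the sample and the coins of the algorithm. We also keep the convention that input numbers are rationals of polynomial bit length when measuring time.
\end{remark}

\paragraph{Gaussian inliers}
Section~\ref{sec:dist} includes a short construction of certificates for Gaussians. It gives the following bound, which may be compared with the time $(d/\alpha\eta)^{O(1/\alpha^8\eta^8)}$ in \cite{KKK19}. For very small $\eta$, the algorithm of \cite{IK22} is faster.

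\begin{corollary}[Gaussian Inliers]\label{cor:gauss}
If $D=\cN(0,\Sigma)$ and $\Sigma$ has condition number $O(1)$, then a list as in Theorem~\ref{thm:main} can be found with $(d+1)^{O(1/\alpha^2\eta^4)}$ samples and time.
\end{corollary}

\paragraph{Related Work}
The closest earlier work is \cite{KKK19}, and we take three ideas from it. The first is the certificate. The second is to let each example cast a \emph{vote}, which is a conditional mean of the regression vector. The third, also used in \cite{RY20}, is to compare an optimal solution with one into which the truth has been mixed.

Our program is modelled on the textbook linear program for maximum coverage. Tying per-example estimates together through one dominating matrix goes back to \cite{CSV17} and was extended to higher moments in \cite{KS17}. Maximizing the mass of a dominated measure over truncated moments is the method of Henrion, Lasserre and Savorgnan~\cite{HLS09} for computing volumes. Discarding a few inliers to control a second moment matrix also appears in \cite{CSV17}. Finally, Carlone~\cite{Car22} proposed a different sparsification of the relaxation in \cite{KKK19} and evaluated it experimentally.

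\section{Overview of the Technique}\label{sec:overview}

This section is motivation only. The proof does not depend on it.

\paragraph{An inefficient algorithm}
Suppose that $B=2/\alpha$ is an integer. Choose $B$ vectors in the unit ball that together satisfy as many equations as possible, and assign each satisfied equation to one vector that satisfies it. Some vector is assigned at most $n/B=m/2$ equations. Swapping that vector for $\ell^*$ loses at most $m/2$ equations and gains every inlier that was unsatisfied. By optimality, at least half of the inliers were already satisfied.

Anti-concentration says that a vector other than $\ell^*$ satisfies few inliers. If ``few'' means fewer than $m/2B$, then the list must contain $\ell^*$.

\paragraph{An efficient algorithm}
Encode the list as a measure $\mu$ with a unit atom at each of its vectors. Let $\mu_i$ be the atom to which equation $i$ is assigned, or zero if there is none. Then $\mu$ lives on the unit ball and has mass $B$. Each $\mu_i$ lives on the solution set of equation $i$, has mass at most $1$, and satisfies $\mu_i\le\mu$. The number of satisfied equations is the total mass of the $\mu_i$.

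We impose these conditions only on moments of degree at most $k$, which gives a semidefinite program. The swap still works: shrink everything by the factor $1-1/B$ and add an atom at $\ell^*$. So does the use of anti-concentration. For an inlier $i$, the polynomial $p(\ip{x_i,\ell-\ell^*}/2)$ equals $1$ wherever $\mu_i$ lives. Inserting its square and using $\mu_i\le\mu$ turns the total squared error of the $\mu_i$ into the quantity that \eqref{eq:cert} bounds.

\section{Preliminaries}\label{sec:prelim}

Let $\cP_k$ be the space of real polynomials of degree at most $k$ in $\ell=(\ell_1,\dots,\ell_d)$. We use the notation $\cS_k$ and $\cQ_k$ for this indeterminate as well.

\subsection{Pseudo-measures}

For linear functionals $\nu,\mu$ on $\cP_k$, write $\nu\preceq\mu$ if $\nu(s)\le\mu(s)$ for all $s\in\cS_k$. A \emph{pseudo-measure} is a functional $\nu\succeq0$, and its \emph{mass} is $\nu(1)$. If $\nu(1)>0$, its \emph{mean} is the vector $\hl=\nu(\ell)/\nu(1)$. Otherwise we set $\hl=0$. For every $c\in\R^d$,
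\begin{equation}\label{eq:mean}
\nu(1)\,\|\hl-c\|^2\;\le\;\nu\bigl(\|\ell-c\|^2\bigr).
\end{equation}
This is clear if the mass is zero. If the mass is positive, the two sides differ by $\nu(\|\ell-\hl\|^2)\ge0$.

\subsection{Certificates}

Fix a certificate $p$ for $D$. Let $\phi(v)$ be the vector of the $N\le(d+1)^{\deg p}$ monomials of degree at most $\deg p$, and define $z(x)\in\R^N$ by $p(\ip{x,v})=\ip{z(x),\phi(v)}$. The expectation in \eqref{eq:cert} is finite for every $v$, and the vectors $\phi(v)$ span $\R^N$. Hence $M=\E\,z(x)z(x)^\top$ is finite, and
\[
\E\,p(\ip{x,v})^2=\phi(v)^\top M\phi(v).
\]

\begin{lemma}\label{lem:degree}
If $p$ is a $(k,\eps)$-certificate with $\eps<1$, then $2\deg p+2\le k$ and $\eps\ge 2/k^4$.
\end{lemma}
\begin{proof}
Since $\eps<1$, \eqref{eq:cert} shows that $x$ is not almost surely zero. So $\E\ip{x,v}^{2\deg p}$ is not the zero polynomial, and the polynomial in \eqref{eq:cert} has degree $2\deg p+2$. This gives the first claim.

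For the second, $F(t)=t^2\,\E\,p(t\ip{x,e_1})^2$ has degree at most $k$, takes values in $[0,\eps]$ on $[-1,1]$, and has $F''(0)=2$. Markov's inequality for polynomials~\cite[Section~5.1]{BE95} states that $\max|f'|\le(\deg f)^2\max|f|$ on $[-1,1]$. Applying it twice gives $2\le k^4\eps$.
\end{proof}

The next fact is needed only for Remark~\ref{rem:noise} and Corollary~\ref{cor:gauss}.

\begin{fact}[Markov--Luk\'acs, {\cite[Theorem~1.21.1]{Sze75}}]\label{fact:lukacs}
A univariate polynomial of degree $2j$ that is nonnegative on $[-c,c]$, where $c>0$, can be written as $f(t)^2+(c^2-t^2)g(t)^2$ with $\deg f\le j$ and $\deg g\le j-1$.
\end{fact}

\section{Algorithm for List-Decodable Regression}\label{sec:algo}

In this section, we prove Theorem~\ref{thm:main}. If $\eta>1$, the list $\{0\}$ works. So we assume that $\eta\le1$, which gives $\eps\le\alpha/10$ and makes Lemma~\ref{lem:degree} applicable.

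Let $r_i(\ell)=\ip{x_i,\ell}-y_i$ be the $i$th residual. The unknowns of our program are linear functionals $\mu,\mu_1,\dots,\mu_n$ on $\cP_k$, and we abbreviate $a_i=\mu_i(1)$.
\begin{equation}\label{eq:sdp}
\text{maximize }\ \sum_{i=1}^n a_i\quad\text{subject to}\quad
\left\{
\begin{array}{ll}
\text{(a)} & \mu(1)\le 2/\alpha,\ \text{ and }\ \mu(f)\ge0\ \text{ for all } f\in\cQ_k,\\[2pt]
\text{(b)} & 0\preceq\mu_i\preceq\mu\ \text{ and }\ a_i\le1\ \text{ for all } i,\\[2pt]
\text{(c)} & \mu_i(r_ih)=0\ \text{ for all } i \text{ and all } h\in\cP_{k-1}.
\end{array}
\right.
\end{equation}
This is a semidefinite program of size $n\,(d+1)^{O(k)}$. A feasible solution whose value is within $1$ of the optimum can be found in polynomial time. Appendix~\ref{app:sdp} contains the routine verification.

\begin{mdframed}
\begin{algo}[Regression by Maximum Coverage]\label{alg:main}\mbox{}
\begin{description}
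\item[Given:] Pairs $(x_i,y_i)_{i\le n}$ and the parameters $\alpha$ and $k$.
\item[Output:] A list of at most $\lceil100/\alpha\rceil$ vectors.
\item[Operation:]\mbox{}
\begin{enumerate}
\item Find a feasible solution of \eqref{eq:sdp} whose value is within $1$ of the optimum.
\item Let the \emph{vote} $\hl_i$ of example $i$ be the mean of $\mu_i$.
\item Output the votes of $\lceil100/\alpha\rceil$ independent, uniformly random examples.
\end{enumerate}
\end{description}
\end{algo}
\end{mdframed}

Call a set $G\subseteq\cI$ \emph{certified} if $|G|\ge0.99m$ and
\begin{equation}\label{eq:sample}
1.01\,\eps m-\|v\|^2\sum_{i\in G}p(\ip{x_i,v})^2\;\in\;\cQ_k .
\end{equation}
Lemma~\ref{lem:sampling} will show that such a set exists with high probability. We first check that its votes are accurate on average, when weighted by mass.

\begin{lemma}[Votes Are Accurate]\label{lem:votes}
If $G$ is certified, every feasible solution of \eqref{eq:sdp} satisfies
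\[
\sum_{i\in G}a_i\,\|\hl_i-\ell^*\|^2\le 8.08\,\eps m/\alpha .
\]
\end{lemma}
\begin{proof}
Substitute $v=(\ell-\ell^*)/2$. For an inlier $i$ we have $\ip{x_i,v}=r_i/2$. Since $p(0)=1$, the polynomial $p(\ip{x_i,v})^2-1$ is a multiple of $r_i$. By \eqref{eq:mean}, (c) and (b), in this order,
\[
a_i\|\hl_i-\ell^*\|^2\;\le\;4\,\mu_i\bigl(\|v\|^2\bigr)
\;=\;4\,\mu_i\bigl(\|v\|^2p(\ip{x_i,v})^2\bigr)
\;\le\;4\,\mu\bigl(\|v\|^2p(\ip{x_i,v})^2\bigr).
\]
All degrees here are at most $k$ by Lemma~\ref{lem:degree}. The parallelogram law
\begin{equation}\label{eq:par}
1-\|v\|^2=\tfrac12(1-\|\ell\|^2)+\tfrac12(1-\|\ell^*\|^2)+\tfrac14\|\ell+\ell^*\|^2
\end{equation}
shows that the polynomial in \eqref{eq:sample} still lies in $\cQ_k$ after the substitution. By (a), $\mu$ is nonnegative on it. Summing the chain over $G$ therefore gives at most $4\cdot1.01\,\eps m\cdot\mu(1)\le8.08\,\eps m/\alpha$.
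\end{proof}

Next, we show that the inliers receive a large mass.

\begin{lemma}[Inliers Are Covered]\label{lem:cover}
The solution found in Step~1 satisfies $\sum_{i\in\cI}a_i\ge\frac{1+\alpha}{2}\,m-1$.
\end{lemma}
\begin{proof}
Let $\ev$ be the functional $f\mapsto f(\ell^*)$, and let $\rho=1-\alpha/2$. Define
\[
\mu'=\rho\mu+\ev,\qquad
\mu_i'=\begin{cases}\rho\mu_i+(1-\rho a_i)\,\ev& \text{if } i\in\cI,\\ \rho\mu_i&\text{if } i\in\cO.\end{cases}
\]
This solution is feasible. Indeed, (a) holds because $\rho\cdot\frac2\alpha+1=\frac2\alpha$ and $\|\ell^*\|\le1$, (b) holds because $0\le1-\rho a_i\le1$, and (c) holds because $r_i(\ell^*)=0$ for inliers. Every inlier now has mass $1$, and every outlier has lost mass at most $\alpha/2$. The value has increased by at most $1$, so
\[
\sum_{i\in\cI}(1-a_i)\;\le\;\frac\alpha2\,|\cO|+1\;=\;\frac{1-\alpha}{2}\,m+1.\qedhere
\]
\end{proof}

The theorem follows by counting the accurate votes.

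\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n_0=10^{14}(d+1)^k/\alpha$. Lemma~\ref{lem:degree} gives $1/\alpha\le1/(10\eps)\le k^4$, so $n_0=(d+1)^{O(k)}$. For $n\ge n_0$, the program \eqref{eq:sdp} has size polynomial in $n$, which gives the running time.

By Lemma~\ref{lem:sampling}, a certified set $G$ exists with probability at least $0.999$. This event depends only on the inliers, and we condition on it. Let $J=\{i\in G:\|\hl_i-\ell^*\|<\eta\}$. By Lemma~\ref{lem:votes},
\[
\sum_{i\in G\setminus J}a_i\le\frac{8.08\,\eps m}{\alpha\eta^2}\le0.404\,(1+\alpha)\,m .
\]
Since $a_i\le1$ and $|\cI\setminus G|\le0.01m$, Lemma~\ref{lem:cover} yields
\[
|J|\;\ge\;\sum_{i\in J}a_i\;\ge\;(0.5-0.404)(1+\alpha)\,m-1-0.01m\;\ge\;0.08\,\alpha n .
\]
Step~3 thus misses $J$ with probability at most $(1-0.08\alpha)^{100/\alpha}\le e^{-8}<0.001$.
\end{proof}

\begin{remark}[Bounded Additive Noise]\label{rem:noise}
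Suppose that the inliers only satisfy $|r_i(\ell^*)|\le\zeta$, and that $p^2\ge0.99$ on $[-\zeta,\zeta]$. Replace (c) by the requirement that $\mu_i((\zeta^2-r_i^2)s)\ge0$ for all $s\in\cS_{k-2}$. Lemma~\ref{lem:cover} is unchanged. In Lemma~\ref{lem:votes}, put $t=\ip{x_i,v}=(r_i-r_i(\ell^*))/2$. As in \eqref{eq:par}, $\zeta^2-t^2$ equals $\frac12(\zeta^2-r_i^2)$ plus a sum of squares. Fact~\ref{fact:lukacs}, applied to $p^2-0.99$, then gives $0.99\,\mu_i(\|v\|^2)\le\mu_i(\|v\|^2p(t)^2)$. The constant $0.404$ becomes $0.409$, and the final count still holds. We do not address the bound for noise of given variance that is sketched in \cite[Remarks~1.6 and~4.4]{KKK19}.
\end{remark}

\section{Certificates for Samples and for Gaussians}\label{sec:dist}

We first supply the sampling step used above. It needs no assumption on $D$ besides the certificate.

\begin{lemma}[Certificates Survive Sampling]\label{lem:sampling}
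Let $p$ be a $(k,\eps)$-certificate for $D$ with $\eps<1$. If $m\ge10^{14}(d+1)^k$, then with probability at least $0.999$ some $G\subseteq\cI$ is certified.
\end{lemma}
\begin{proof}
Let $\gamma=0.01$, and recall $z$, $\phi$, $M$ and $N$ from Section~\ref{sec:prelim}. By Lemma~\ref{lem:degree}, $m\ge N^2/\gamma^7$. The vector $z(x)$ lies in the range of $M$ almost surely. Working in that range, put $u_i=M^{-1/2}z(x_i)$, so that $\E\,u_iu_i^\top=I$ and $\E\|u_i\|^2\le N$. Let
\[
G=\{i\in\cI:\|u_i\|^2\le N/\gamma^3\},\qquad Z_i=\mathbf 1(i\in G)\,u_iu_i^\top .
\]
By Markov's inequality, $\E|\cI\setminus G|\le\gamma^3m$. Hence $|\cI\setminus G|\le\gamma m$ except with probability $\gamma^2$.

The matrices $Z_i$ are i.i.d., with $\E Z_i\preceq I$ and $\E\|Z_i\|_F^2\le(N/\gamma^3)\,\E\|u_i\|^2\le N^2/\gamma^3$. By Chebyshev's inequality, their average is within $\gamma$ of its mean in Frobenius norm, except with probability $N^2/(\gamma^5m)\le\gamma^2$. In that case $\sum_iZ_i\preceq1.01\,mI$, which means that
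\[
A=1.01\,mM-\sum_{i\in G}z(x_i)z(x_i)^\top\succeq0 .
\]
The polynomial in \eqref{eq:sample} is $1.01m$ times the polynomial in \eqref{eq:cert}, plus $\|v\|^2\phi(v)^\top A\phi(v)\in\cS_k$. So it lies in $\cQ_k$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:gauss} follows from the next lemma with $\eps=\alpha\eta^2/20$. Certificates of this degree are known for Gaussians (see \cite{BK21}). The polynomial below is the one that \cite[Lemma~A.2]{KKK19} uses to show that its degree bound is nearly tight.

\begin{lemma}[Certificates for Gaussians]
If $\Sigma\succ0$ has condition number $\kappa$ and $0<\eps<1$, then $\cN(0,\Sigma)$ has an $(O(\kappa^2/\eps^2),\eps)$-certificate.
\end{lemma}
\begin{proof}
By rescaling the argument of $p$, we may assume that $I/\kappa\preceq\Sigma\preceq I$. Let $h_j$ be the orthonormal Hermite polynomials for $\xi\sim\cN(0,1)$, and let $q=\lceil4\kappa^2/\eps^2\rceil$. Put
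\[
S=\sum_{j=0}^qh_{2j}(0)^2=\sum_{j=0}^q\binom{2j}{j}4^{-j}\ge\frac{\sqrt q}{2},
\qquad p=\frac1S\sum_{j=0}^qh_{2j}(0)\,h_{2j}.
\]
Then $p(0)=1$ and $\E\,p(\xi)^2=1/S\le\eps/\kappa$. For $0<\sigma\le1$, the density of $\sigma\xi$ is at most $1/\sigma$ times that of $\xi$. Hence the even polynomial $F(\sigma)=\eps/\kappa-\sigma^2\,\E\,p(\sigma\xi)^2$, of degree $4q+2$, is nonnegative on $[-1,1]$.

Write $F=f^2+(1-\sigma^2)g^2$ by Fact~\ref{fact:lukacs}, and average this identity over $\pm\sigma$. Each of the two squares takes the form $f_0(\sigma^2)^2+\sigma^2f_1(\sigma^2)^2$. Now substitute $\sigma^2=v^\top\Sigma v$. Both $\sigma^2$ and $\|v\|^2-\sigma^2$ are sums of squares in $v$, so $F\in\cQ_{4q+2}$. Finally, $\ip{x,v}$ is distributed as $\sigma\xi$, so
\[
\eps-\|v\|^2\,\E\,p(\ip{x,v})^2=\kappa F+(\kappa\sigma^2-\|v\|^2)\,\E\,p(\ip{x,v})^2 .
\]
The last term is a product of two sums of squares and has degree at most $4q+2$.
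\end{proof}

\begin{thebibliography}{BKRTV24}\small

\bibitem[BBV08]{BBV08} M.-F. Balcan, A. Blum and S. Vempala. A discriminative framework for clustering via similarity functions. \emph{STOC}, 2008.

\bibitem[BE95]{BE95} P. Borwein and T. Erd\'elyi. \emph{Polynomials and Polynomial Inequalities}. Springer, 1995.

\bibitem[BK21]{BK21} A. Bakshi and P. K. Kothari. List-decodable subspace recovery: dimension independent error in polynomial time. \emph{SODA}, 2021. arXiv:2002.05139.

\bibitem[BKRTV24]{BKRTV24} A. Bakshi, P. K. Kothari, G. Rajendran, M. Tulsiani and A. Vijayaraghavan. Efficient certificates of anti-concentration beyond Gaussians. \emph{FOCS}, 2024. arXiv:2405.15084.

\bibitem[Car22]{Car22} L. Carlone. Estimation contracts for outlier-robust geometric perception. arXiv:2208.10521, 2022.

\bibitem[CSV17]{CSV17} M. Charikar, J. Steinhardt and G. Valiant. Learning from untrusted data. \emph{STOC}, 2017. arXiv:1611.02315.

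\bibitem[dKV16]{dKV16} E. de Klerk and F. Vallentin. On the Turing model complexity of interior point methods for semidefinite programming. \emph{SIAM J. Optim.} 26(3):1944--1961, 2016.

\bibitem[GLS81]{GLS81} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. The ellipsoid method and its consequences in combinatorial optimization. \emph{Combinatorica} 1(2):169--197, 1981.

\bibitem[HLS09]{HLS09} D. Henrion, J. B. Lasserre and C. Savorgnan. Approximate volume and integration for basic semialgebraic sets. \emph{SIAM Review} 51(4), 2009. arXiv:0807.2505.

\bibitem[IK22]{IK22} M. Ivkov and P. K. Kothari. List-decodable covariance estimation. \emph{STOC}, 2022. arXiv:2206.10942.

\bibitem[KKK19]{KKK19} S. Karmalkar, A. R. Klivans and P. K. Kothari. List-decodable linear regression. \emph{NeurIPS}, 2019. Numbering follows arXiv:1905.05679.

\bibitem[KS17]{KS17} P. K. Kothari and J. Steinhardt. Better agnostic clustering via relaxed tensor norms. arXiv:1711.07465, 2017.

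\bibitem[RY20]{RY20} P. Raghavendra and M. Yau. List decodable learning via sum of squares. \emph{SODA}, 2020. arXiv:1905.04660.

\bibitem[Sze75]{Sze75} G. Szeg\H{o}. \emph{Orthogonal Polynomials}. 4th edition, American Mathematical Society, 1975.

\end{thebibliography}

\appendix

\section{Solving the Semidefinite Program}\label{app:sdp}

We check that Step~1 of Algorithm~\ref{alg:main} can return an \emph{exactly} feasible solution in polynomial time. As a result, the bit complexity of the certificate plays no role in the proof.

\begin{fact}[\cite{GLS81}; see {\cite[Theorem~1.1]{dKV16}}]\label{fact:gls}
Let $\mathcal F$ be the set of positive semidefinite matrices in an affine space given by rational equations. Suppose we are given a rational $X_0\in\mathcal F$ and rationals $r,R>0$ such that $\mathcal F$ contains every point of the affine space within Frobenius distance $r$ of $X_0$, and no point farther than $R$. Then, for any rational linear objective, a rational point of $\mathcal F$ with value within $1$ of the optimum can be found in time polynomial in the bit size of these data.
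\end{fact}

\paragraph{Matrix form}
If $r_i$ is a nonzero constant, then (c) forces $a_i=0$, and we fix $\mu_i=0$. Otherwise $H_i=\{\ell:r_i(\ell)=0\}$ is a hyperplane or all of $\R^d$, and a subset of the $\ell_j$ serves as coordinates on it. A functional satisfying (c) is the same thing as a functional on polynomials of degree at most $k$ in these coordinates.

Let $X$ be the block diagonal matrix whose blocks are the scalars $2/\alpha-\mu(1)$ and $1-a_i$, together with the Gram matrices, in the monomial bases, of the quadratic forms
\[
g\mapsto\mu(g^2),\qquad g\mapsto\mu\bigl((1-\|\ell\|^2)g^2\bigr),\qquad g\mapsto(\mu-\mu_i)(g^2),\qquad g\mapsto\mu_i(g^2).
\]
Here $g$ ranges over the polynomials for which the argument has degree at most $k$, and in the last form $g$ is a polynomial on $H_i$. The matrix $X$ is an injective affine function of the unknowns, and feasibility in \eqref{eq:sdp} is the condition $X\succeq0$.

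\paragraph{Outer radius}
Constraint (a) gives $\mu(\ell_j^2g^2)\le\mu(g^2)$ whenever $\deg g<k/2$. By induction, $\mu(g^2)\le2/\alpha$ for every monomial $g$ of degree at most $k/2$. So every diagonal entry of a feasible $X$ is at most $2/\alpha$, and we may take $R$ to be $4/\alpha$ times the number of rows of $X$.

\paragraph{Inner radius}
Let $\nu$ be expectation over the cube $[-1/d,1/d]^d$, which lies in the unit ball. Let $\nu_i$ be expectation over the unit cube in the coordinates of $H_i$. The first two forms above are positive definite for $\nu$, and the last is positive definite for $\nu_i$. Their Gram matrices are rational and of polynomial bit size, so their eigenvalues are at least $2^{-P}$ for a polynomially bounded integer $P$. Enlarging $P$, we may also assume that the Gram matrix of $\nu_i$ on all of $\cP_{k/2}$ has norm at most $2^P$.

The choice $\mu=\nu$ and $\mu_i=2^{-2P-1}\nu_i$ then gives a matrix $X_0\succeq2^{-3P-1}I$. Fact~\ref{fact:gls} applies with $r=2^{-3P-1}$.

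\end{document}
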